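\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\newcommand{\rr}{\mathbb R}
\newcommand{\Hel}{\mathcal H}
\newcommand{\mc}{\mathcal M}
\title{UNIQUENESS OF THE HELICOID IN $\hr$ AND A MULTI-VALUED RADO THEOREM IN ANY GENUS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a helicoid in $\hr$ is determined by its asymptotic boundary, among minimal surfaces of arbitrary topology, if and only if its sheets are more than $\pi$ apart. In that case uniqueness persists under small Lipschitz perturbations of the boundary. Otherwise the same double helix bounds infinitely many embedded minimal disks. We also prove a multi-valued Rado theorem with no topological hypothesis, and we find the exact pitch below which it fails.
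\end{abstract}

\section{Introduction}

Rado showed that a Jordan curve in $\rr^3$ that projects one-to-one onto a convex plane curve bounds a unique compact minimal surface. As in Alexandrov's theorem, the topology of the surface is part of the conclusion.

For curves that project many-to-one much less is known. Hardt and Rosenberg \cite{HR} obtained uniqueness results from open book structures, and Dean and Tinaglia \cite{DT} treated almost graphical boundaries. In her paper on the Alexandrov problem in a quotient of $\hr$, Menezes \cite{Me} proved that a small perturbation of the boundary of a compact half-helicoid bounds a unique minimal \emph{disk}. She used this to construct complete perturbed helicoids. Her argument is an index count on the doubled disk. It leaves open whether the curve bounds surfaces of other topological types, and whether the complete examples are determined by their asymptotic boundary.

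The corresponding question for complete surfaces has a negative answer in other spaces. Helicoids with handles exist in $\rr^3$ \cite{WHW,HTW}, and Hoffman, Traizet and White \cite{HTW} constructed them in $\mathbb S^2\times\rr$ for every genus and every pitch. In $\hr$, an asymptotic curve that is a graph over $\partial_\infty\mathbb H^2$ bounds a unique minimal graph \cite{NR}, but uniqueness fails for general curves \cite{Co}.

In this paper we answer both questions left open in \cite{Me}, with sharp ranges for the pitch. Let $\Hel$ be the helicoid $t=\ell\theta$, where $\ell>0$. Its sheets are $\pi\ell$ apart, and the sheets of one of its halves are $2\pi\ell$ apart.

If $\ell>1$, every small Lipschitz perturbation of the double helix $\partial_\infty\Hel$ bounds exactly one properly immersed minimal surface (Theorem \ref{unique}). We assume nothing about genus, orientability, embeddedness, stability, periodicity, or the behavior as $t\to\pm\infty$. In particular, $\hr$ contains no helicoid with handles of such a pitch. If $\ell\le1$, the double helix bounds infinitely many embedded minimal disks (Theorem \ref{many}).

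For compact half-helicoids the threshold is different. If $\ell\ge1/2$, the multi-valued Rado theorem holds for all topological types and for an explicit range of perturbations (Theorem \ref{rado}). If $\ell<1/2$, it fails even for the unperturbed boundary (Theorem \ref{sharp}).

The main open question mentioned in \cite{Me}, the Alexandrov problem in $\mathrm{Nil}_3$ and $\widetilde{\mathrm{PSL}}_2(\rr)$, is not settled here.

Our barriers are known surfaces: the screw motion surfaces and the tall rectangles studied by Sa Earp and Toubiana \cite{ST1,ST2}. We view the former as geodesics of an orbit space, following Hsiang and Lawson \cite{HL}. The curvature of this space changes sign at $\ell=1$, and all its geodesics are embedded when $\ell\ge1/2$. These two facts account for the two thresholds. Rotating a disk about the axis is the idea of \cite{HR,Me}, and deducing uniqueness from a mean convex foliation is familiar from Uhlenbeck's work in hyperbolic space \cite{U}.

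Section \ref{prelim} collects notation and barriers. Section \ref{sec-unique} contains the uniqueness theorem for complete surfaces, and Section \ref{sec-many} the examples showing that it is sharp. Section \ref{sec-rado} treats compact surfaces.

\section{Preliminaries}\label{prelim}

We use coordinates $(r,\theta,t)$ in $\hr$, with metric $dr^2+\sinh^2r\,d\theta^2+dt^2$. The \emph{axis} is $\{r=0\}$. The asymptotic boundary $\partial_\infty M$ of a set $M$ consists of the limits in $\mathbb S^1\times\rr$ of sequences $(\theta_n,t_n)$ with $(r_n,\theta_n,t_n)\in M$ and $r_n\to\infty$.

\subsection{Maximum principles}

A \emph{minimal variety} in an open set $U$ is the support of a nonzero stationary $2$-varifold in $U$. For example, the image of any proper minimal immersion into $U$, possibly branched, is a minimal variety. When $U$ is not mentioned, it is $\hr$. We use two facts about a minimal variety $M$.

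\begin{enumerate}
\item[(M1)] Suppose $M$ touches a $C^2$ surface $S$ at $p$ and lies locally on one side of it. Then the mean curvature vector of $S$ at $p$ does not point strictly to that side. If $S$ is minimal, then $M$ contains a neighborhood of $p$ in $S$ \cite{SW,W}.
\item[(M2)] If $M$ is contained in a connected, properly embedded minimal surface $S\subset U$, then $M=S$. This follows from (M1).
\end{enumerate}

For a function $F$ with $\nabla F\ne0$, let $\Delta^\top F$ be the trace of $\nabla^2F$ on the plane $(\nabla F)^\perp$. Thus $\Delta^\top F=-\langle\vec H,\nabla F\rangle$, where $\vec H$ is the trace of the second fundamental form of the level set. By (M1),
\begin{equation}\label{max}
\Delta^\top F\le0\quad\text{at every local maximum of }F|_M .
\end{equation}

\begin{lemma}\label{omori}
Let $M$ be a minimal variety and $F$ a $C^2$ function on an open set $O$, with $0<m=\sup_{M\cap O}F<\infty$. Suppose that $Z=\{p\in M\cap O: F(p)\ge m/2\}$ is closed in $\hr$, and that $r$, $|\nabla F|^{-1}$ and $|\nabla^2F|$ are bounded on $Z$. Then $\inf_Z\Delta^\top F\le0$.
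\end{lemma}

\begin{proof}
The function $F_\epsilon=F-\epsilon\sqrt{1+t^2}$ attains its maximum on $Z$ at some point $p_\epsilon$. For small $\epsilon>0$ we have $F(p_\epsilon)>m/2$, so $p_\epsilon$ is a local maximum on $M$. The gradient and Hessian of $F_\epsilon-F$ have norm at most $\epsilon$. Hence (\ref{max}) gives $\Delta^\top F(p_\epsilon)\le C\epsilon$.
\end{proof}

A \emph{tall rectangle} is a set $Q=I\times[t_1,t_2]\subset\mathbb S^1\times\rr$, where $I$ is a closed arc and $t_2-t_1>\pi$. Let $P_I\subset\mathbb H^2$ be the closed half-plane with asymptotic boundary $I$. There is a properly embedded minimal disk in $P_I\times[t_1,t_2]$ with asymptotic boundary $\partial Q$ \cite{ST2}. It cuts off a closed region $T_Q\subset P_I\times[t_1,t_2]$, which eventually contains every sequence converging to an interior point of $Q$.

\begin{lemma}\label{tall}
Let $\Gamma\subset\mathbb S^1\times\rr$ consist of two disjoint embedded curves, each given by an increasing bi-Lipschitz function $t=t(\theta)$, $\theta\in\rr$. Let $G$ be a component of the complement of $\Gamma$ whose maximal vertical segments have lengths in a compact subset of $(\pi,\infty)$. Let $M$ be a minimal variety with $\partial_\infty M\subset\Gamma$, and let $\sigma>0$. Then $r$ is bounded on the set of points of $M$ for which $(\theta,t)$ lies in $G$ at vertical distance at least $\sigma$ from $\Gamma$.
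\end{lemma}

\begin{proof}
First, if a tall rectangle $Q$ misses $\partial_\infty M$, then $T_Q$ misses $M$. Indeed, $M\cap(P_I\times[t_1,t_2])$ is compact. Translate $T_Q$ toward $I$, along a geodesic orthogonal to $\partial P_I$, until it is disjoint from $M$, and then move it back. At a first contact, (M1) would force $M$ to contain the translated disk, contradicting compactness.

Now suppose that $(r_n,\theta_n,t_n)\in M$ are points as in the statement, with $r_n\to\infty$. Translate by $(-\theta_n,-t_n)$ the maximal vertical segment of $G$ through $(\theta_n,t_n)$. Along a subsequence, these segments converge to a segment of length greater than $\pi$ with $(0,0)$ in its interior. By the Lipschitz bound, there is a fixed thin tall rectangle $Q$, with $(0,0)$ in its interior, such that $Q+(\theta_n,t_n)$ misses $\Gamma$ for large $n$. The first paragraph gives $(r_n,0,0)\notin T_Q$, a contradiction.
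\end{proof}

\subsection{Surfaces invariant by screw motions}

Fix $\ell>0$ and set
$$s=\sinh r,\qquad \vartheta=\theta-t/\ell,\qquad w=\sqrt{1+s^2/\ell^2}.$$
The functions $(s,\vartheta)$ are polar coordinates on the space of orbits of the screw motions $(\theta,t)\mapsto(\theta+c/\ell,t+c)$. The helicoid $\Hel$ is the union of the axis and $\{\vartheta=0\}\cup\{\vartheta=\pi\}$.

The area per unit height of an invariant surface is the length of its profile curve in the smooth complete metric
\begin{equation}\label{orbit}
g_\ell=w^2dr^2+s^2d\vartheta^2=E(s)\,ds^2+s^2d\vartheta^2,\qquad E(s)=\frac{s^2+\ell^2}{\ell^2(1+s^2)}.
\end{equation}
Hence the mean curvature of the surface is a positive multiple of the geodesic curvature of the profile. The Gauss curvature of $g_\ell$ is
\begin{equation}\label{curv}
\frac{E'}{2sE^2}=\frac{\ell^2(1-\ell^2)}{(s^2+\ell^2)^2}.
\end{equation}
By Clairaut's relation, the geodesics missing the origin are
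$$s=\frac a{\cos\phi},\qquad \vartheta-\vartheta_0=\Theta_a(\phi):=\int_0^\phi\sqrt{E(a/\cos y)}\,dy,\qquad |\phi|<\frac\pi2,$$
with $a>0$. Put $\Theta(a)=\Theta_a(\pi/2)$. Since $E$ goes monotonically from $1$ to $\ell^{-2}$,
\begin{equation}\label{opening}
\Theta(a)\ \text{ goes monotonically from }\ \frac\pi2\ \text{ to }\ \frac\pi{2\ell}\ \text{ as $a$ goes from $0$ to $\infty$},
\end{equation}
and it does so strictly unless $\ell=1$. If $\ell\ge1/2$, then $\Theta(a)<\pi$. In that case the region
$$W_a(\vartheta_0)=\big\{s\ge a,\ |\vartheta-\vartheta_0|\le\Theta_a(\arccos(a/s))\big\}\subset\hr$$
is bounded by a connected, properly embedded minimal surface. By dominated convergence,
\begin{equation}\label{limit}
\Theta_a(\arccos(a/s))\to\frac\pi2\quad\text{as }a\to0,\text{ uniformly for }s\ge\sqrt a .
\end{equation}

\subsection{Normal graphs over the helicoid}\label{graphs}

Parametrize $\Hel$ by $(\rho,t)\in\rr^2$, where $\rho$ is the signed distance to the axis along the ruling at height $t$, positive on $\{\vartheta=0\}$. The induced metric is $d\rho^2+w^2dt^2$. Choose the unit normal $N$ with vertical component $\nu=\sinh\rho/(\ell w)$.

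Let $L=\Delta+P$ be the Jacobi operator. Put $\partial_x=w\partial_\rho$ and $\sinh\omega=\ell^{-1}\sinh\rho$. Then $\Delta=w^{-2}(\partial_x^2+\partial_t^2)$ and
$$w=\cosh\omega,\quad\nu=\tanh\omega,\quad\omega_x^2=w^2+\ell^{-2}-1,\quad\omega_{xx}=\sinh\omega\cosh\omega .$$
Using $L\nu=0$, we find
\begin{equation}\label{jacobi}
P=w^{-2}+2(\ell^{-2}-1)w^{-4},\qquad L(w^{-1})=(\ell^{-2}-1)\,w^{-3}.
\end{equation}

Fix $\alpha\in(0,1)$ and $\delta=3/4$. Let $C^{j,\alpha}_\delta=w^{-\delta}C^{j,\alpha}(\Hel)$, with H\"older norms taken uniformly over unit balls. Note that
\begin{equation}\label{weight}
L(w^{-\delta})=(\delta^2-\delta+o(1))\,w^{-\delta}\quad\text{as }|\rho|\to\infty .
\end{equation}

\begin{lemma}\label{linear}
There is a compactly supported smooth function $q(\rho)$ such that $L-q:C^{2,\alpha}_\delta\to C^{0,\alpha}_\delta$ is an isomorphism. If $\ell>1$, we can take $q=0$.
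\end{lemma}

\begin{proof}
We first find $\psi(\rho)$, comparable to $w^{-\delta}$, with $(L-q)\psi\le-c\psi$ for some $c>0$. By (\ref{weight}), we may take $\psi=w^{-\delta}$ and $q\ge0$ large on a large interval. If $\ell>1$, then by (\ref{jacobi}) we may instead take $q=0$ and $\psi=w^{-\delta}+Cw^{-1}$ with $C$ large.

The operator $f\mapsto\psi^{-1}(L-q)(\psi f)$ is the Laplacian plus a bounded drift and a zeroth order coefficient at most $-c$. Since $\Hel$ has bounded geometry, the Omori--Yau maximum principle shows that it is injective on $C^{2,\alpha}$. It is onto $C^{0,\alpha}$ by solving Dirichlet problems on an exhaustion, with constants as barriers, and applying Schauder estimates.
\end{proof}

Far from the axis, $\Hel$ consists of vertical graphs, $\pi\ell$ apart, whose covariant derivatives of every positive order are $O(e^{-|\rho|})$. Together with screw motion invariance, this shows that $\Hel$ has an embedded tubular neighborhood of constant radius.

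Let $\mc(u)$ be the mean curvature (the trace) of the graph $\exp(uN)$, with respect to the normal close to $N$. Writing $D=(\partial_\rho,w^{-1}\partial_t)$, we have $\mc(u)=\mathfrak m(\rho,u,Du,D^2u)$. For small values of the last three arguments, $\mathfrak m$ is smooth with bounded derivatives. Surfaces parallel to a horizontal slice are minimal, so $\mathfrak m(\rho,u,0,0)$ and its derivatives are $O(e^{-|\rho|})$. Consequently $\mc$ is a smooth map from a neighborhood of $0$ in the Banach space
$$\mathcal B=\{u:\ u\text{ is bounded and }Du\in C^{1,\alpha}_\delta\}$$
into $C^{0,\alpha}_\delta$. Its derivative at $0$ is $L$.

\section{Uniqueness of complete helicoidal surfaces}\label{sec-unique}

Let $\eta=(\eta_+,\eta_-)$ be a pair of bounded Lipschitz functions on $\rr$, and let $\|\eta\|=\max_\pm(\sup|\eta_\pm|+\operatorname{Lip}\eta_\pm)$. Consider the perturbed double helix
$$\Gamma_\eta=\big\{(t/\ell,\ t+\eta_+(t)):t\in\rr\big\}\cup\big\{(t/\ell+\pi,\ t+\eta_-(t)):t\in\rr\big\}\subset\mathbb S^1\times\rr .$$
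The two strands are perturbed independently, and $\Gamma_0=\partial_\infty\Hel$.

\begin{theorem}\label{unique}
Let $\ell>1$. There is $\epsilon>0$ such that, if $\|\eta\|\le\epsilon$, then there is exactly one minimal variety $M$ in $\hr$ with $\partial_\infty M\subset\Gamma_\eta$. It is a properly embedded minimal disk with asymptotic boundary $\Gamma_\eta$.

In particular, a properly immersed minimal surface of any topology whose asymptotic boundary is contained in $\Gamma_0$ has image $\Hel$.
\end{theorem}

We begin with a convex hull property in the orbit space.

\begin{proposition}\label{hull}
Let $\ell>1$, let $M$ be a minimal variety, and let $U$ be either component of the complement of $\partial W_a(\vartheta_0)$. If $r$ is bounded on $M\cap U$, then $M\cap U=\emptyset$.
\end{proposition}

\begin{proof}
Let $F$ be the $g_\ell$-distance to the profile of $\partial W_a(\vartheta_0)$, viewed as a function on $U$. By (\ref{curv}), the orbit space is a complete plane of negative curvature. So $F$ is smooth, and its level curves bend strictly toward the geodesic. Hence $\nabla F\ne0$ and $\Delta^\top F>0$ in $U$.

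If $M\cap U\ne\emptyset$, the set $Z$ of Lemma \ref{omori} is closed and projects into a compact subset of $\{F>0\}$ in the orbit space. By invariance, the bounds required in that lemma hold and $\inf_Z\Delta^\top F>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
\emph{Step 1: a solution and a mean convex foliation around it.} Take $j\in C_c^\infty(\rr)$ with integral $1$, and a smooth function $\chi$ equal to $0$ for $\rho\le0$ and to $1$ for $\rho\ge1$. Define
$$\tilde\eta(\rho,t)=\chi(\rho)\int\eta_+(t+e^{-\rho}y)j(y)\,dy-\chi(-\rho)\int\eta_-(t+e^{\rho}y)j(y)\,dy .$$
Then $|\tilde\eta|\le C\|\eta\|$, and $|D^i\tilde\eta|\le C_ie^{-|\rho|}\|\eta\|$ for $i\ge1$. So $\eta\mapsto\tilde\eta$ is a bounded linear map into $\mathcal B$. Also $\tilde\eta\to\pm\eta_\pm$ uniformly as $\rho\to\pm\infty$.

By Lemma \ref{linear} and the implicit function theorem, for $|\lambda|\le\lambda_0$ and $\|\eta\|\le\epsilon$ there is a solution
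$$u_{\lambda,\eta}=\lambda+\tilde\eta+v_{\lambda,\eta},\qquad v_{\lambda,\eta}\in C^{2,\alpha}_\delta,$$
of the equation
\begin{equation}\label{leaves}
\mc(u_{\lambda,\eta})=-\lambda w^{-\delta}.
\end{equation}
It depends smoothly on $(\lambda,\eta)$, and $u_{0,0}=0$.

The function $\psi=\partial_\lambda u_{\lambda,\eta}|_{(0,0)}$ solves $L\psi=-w^{-\delta}$. It is independent of $t$, by uniqueness, and it tends to $1$ as $|\rho|\to\infty$. We claim that $\psi>0$. Otherwise $w\psi$ attains a minimum $\beta\le0$, and $\psi-\beta w^{-1}$ is nonnegative and vanishes somewhere. But $L(\psi-\beta w^{-1})<0$ by (\ref{jacobi}), which is impossible at such a zero.

Thus $\inf\psi>0$. After decreasing $\lambda_0$ and $\epsilon$, we have
$$\partial_\lambda u_{\lambda,\eta}\ge c>0,\qquad |u_{0,\eta}|\le c\lambda_0/4,\qquad \lambda_0<1,\qquad \pi\ell-2\epsilon>\pi,\qquad\epsilon<1 .$$
Fix $\eta$. The graphs $M_\lambda$ of $u_{\lambda,\eta}$, for $|\lambda|<\lambda_0$, foliate an open set $O$. Let $F$ be the function on $O$ equal to $\lambda$ on $M_\lambda$. It is $C^2$, with $|\nabla F|^{-1}$ and $|\nabla^2F|$ bounded. Every point within distance $c\lambda_0/4$ of $\Hel$ lies in $O$ and has $|F|\le\lambda_0/2$. By (\ref{leaves}),
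\begin{equation}\label{convex}
\Delta^\top F=F\,|\nabla F|\,w^{-\delta},
\end{equation}
where $w$ is evaluated at the foot point on $\Hel$.

Since $N\to\pm\partial_t$ as $\rho\to\pm\infty$, the leaf $M_\lambda$ converges at infinity, uniformly in $t$ and $\lambda$, to the curve obtained by raising the first strand of $\Gamma_\eta$ by $\lambda$ and lowering the second by $\lambda$. In particular, $M_0$ is a properly embedded minimal disk with asymptotic boundary $\Gamma_\eta$.

\emph{Step 2: every solution lies in $O$.} By (\ref{limit}), we can fix $a>0$ so small that every point outside the interiors of $W_a(\pi/2)$ and $W_a(-\pi/2)$ is within distance $c\lambda_0/4$ of $\Hel$. Indeed, such a point either has $s<\sqrt a$, or is at small vertical distance from $\Hel$. By (\ref{opening}), $\Theta(a)<\pi/2$. Decrease $\epsilon$ so that
$$\sigma:=\ell\big(\pi/2-\Theta(a)\big)-\epsilon>0 .$$

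Let $M$ be a minimal variety with $\partial_\infty M\subset\Gamma_\eta$. At every point of $W_a(\pm\pi/2)$, the vertical distance from $(\theta,t)$ to $\Gamma_\eta$ is at least $\sigma$. By Lemma \ref{tall}, $r$ is bounded on $M\cap W_a(\pm\pi/2)$. By Proposition \ref{hull}, $M$ misses the interiors of both regions. Hence $M\subset O$ and $|F|\le\lambda_0/2$ on $M$.

\emph{Step 3: every solution is $M_0$.} Suppose $m=\sup_MF>0$, and let $Z=M\cap\{F\ge m/2\}$. This set is closed. At its points with $r$ large, $(\theta,t)$ is at vertical distance at least $m/4$ from $\Gamma_\eta$, by Step 1. So $r$ is bounded on $Z$, by Lemma \ref{tall}. Then (\ref{convex}) gives $\inf_Z\Delta^\top F>0$, contradicting Lemma \ref{omori}.

Thus $F\le0$ on $M$. The same argument applies to $-F$, so $M\subset M_0$. By (M2), $M=M_0$.
\end{proof}

The convex hull property also solves the asymptotic Plateau problem for two helices that are not opposite.

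\begin{proposition}
Let $\ell>1$ and $0<\beta<\pi/2$, and let $\Gamma=\{\vartheta=\pm\beta\}\subset\mathbb S^1\times\rr$. If $2\ell\beta\le\pi$, no minimal variety has asymptotic boundary contained in $\Gamma$. If $2\ell\beta>\pi$, the only one is $\partial W_{a_0}(0)$, where $\Theta(a_0)=\beta$.
\end{proposition}

\begin{proof}
Let $\partial_\infty M\subset\Gamma$. The wider strip between the helices has height $2\ell(\pi-\beta)>\pi$. So Lemma \ref{tall} and Proposition \ref{hull} give $M\subset W_a(0)$ whenever $\Theta(a)>\beta$.

If $2\ell\beta\le\pi$, this holds for all $a$ by (\ref{opening}), and $M$ would be empty. If $2\ell\beta>\pi$, it holds for $a<a_0$. Lemma \ref{tall} then also applies to the narrower strip, so $M$ misses the interior of $W_a(0)$ for $a>a_0$. Let $a\to a_0$ and use (M2).
\end{proof}

\section{Periodic minimal disks asymptotic to a double helix}\label{sec-many}

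We now show that the condition $\ell>1$ in Theorem \ref{unique} is necessary.

\begin{theorem}\label{many}
If $0<\ell\le1$, there are infinitely many properly embedded minimal disks in $\hr$ with asymptotic boundary $\Gamma_0$, each invariant by a nontrivial screw motion.
\end{theorem}

\begin{proof}
If $\ell=1$, the metric (\ref{orbit}) is Euclidean. The straight lines $s\sin\vartheta=a$ give the minimal disks
$$\sinh r\,\sin(\theta-t)=a,\qquad a\in\rr .$$
They foliate $\hr$, and all have asymptotic boundary $\Gamma_0$.

Now let $\ell<1$ and $k=\sqrt{\ell^{-2}-1}$. By (\ref{jacobi}), the function $v_0=w^{-1}\sin kt$ satisfies $Lv_0=0$. We integrate it to a family of minimal surfaces.

Let $X\subset C^{2,\alpha}_\delta$ and $Y\subset C^{0,\alpha}_\delta$ be the subspaces of functions that are odd and $2\pi/k$-periodic in $t$. Rotation by $\pi$ about the ruling at height $0$ acts on $\Hel$ by $t\mapsto-t$ and reverses $N$. Hence $\mc$ takes odd functions to odd functions. For $\mu$ near $1$ and small $v\in X$, put
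$$v^\mu(\rho,t)=v(\rho,\mu t),\qquad G(\mu,v)(\rho,t)=\mc(v^\mu)(\rho,t/\mu).$$
By Section \ref{graphs}, $G$ is a smooth map into $Y$, with
$$G(\mu,0)=0,\qquad D_vG(\mu,0)=L+(\mu^2-1)w^{-2}\partial_t^2 .$$

The isomorphism $L-q$ of Lemma \ref{linear} commutes with translations and reflections in $t$, so it restricts to an isomorphism $X\to Y$. Multiplication by $q$ is compact from $X$ to $Y$. Therefore $L:X\to Y$ is Fredholm of index zero.

To find its kernel, let $f(\rho)\sin nkt$, $n\ge1$, be a Fourier mode of an element of the kernel. By (\ref{jacobi}), the function $g=wf$ satisfies
$$(w^{-2}g_x)_x=(n^2-1)k^2w^{-2}g .$$
Multiply by $g$ and integrate with respect to $dx=d\rho/w$. The boundary terms $w^{-2}gg_x$ are $O(w^{1-2\delta})$, so they tend to zero. Thus
$$\int w^{-2}\big(g_x^2+(n^2-1)k^2g^2\big)\,dx=0 .$$
So $g=0$ if $n>1$, and $g$ is constant if $n=1$. The kernel is spanned by $v_0$.

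By Green's formula, the range of $L$ is orthogonal to $v_0$ in $L^2$ of one period. It therefore does not contain
$$\partial_\mu D_vG(1,0)\,v_0=-2k^2w^{-2}v_0 .$$
We have checked the hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR}: the kernel and cokernel are one-dimensional, and the mixed derivative is transversal to the range. It yields a curve $(\mu_\tau,v_\tau)$ of zeros of $G$, with $\mu_\tau\to1$ and $v_\tau=\tau v_0+o(\tau)$ in $X$ as $\tau\to0$.

For small $\tau\neq0$, the normal graph of $v_\tau^{\mu_\tau}$ is a minimal disk different from $\Hel$. It is invariant by a screw motion, and it is properly embedded because it lies in the tubular neighborhood of $\Hel$. Its asymptotic boundary is $\Gamma_0$, because $v_\tau\to0$ uniformly as $|\rho|\to\infty$. These disks tend to $\Hel$ as $\tau\to0$, so infinitely many of them are distinct.
\end{proof}

\section{A multi-valued Rado theorem in any genus}\label{sec-rado}

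Let $R,d>0$ and let $\zeta:[0,d]\to\rr$ be smooth. Let $\Gamma$ be the Jordan curve formed by the perturbed helix
$$\{r=R,\ \vartheta=\zeta(t),\ 0\le t\le d\},$$
the two horizontal radii ending at its endpoints, and the segment $0\le t\le d$ of the axis.

We say that a compact set $M\supset\Gamma$ \emph{spans} $\Gamma$ if $M\setminus\Gamma$ is a minimal variety in the complement of $\Gamma$. This includes every compact branched minimal surface with boundary $\Gamma$, of any genus, orientable or not, and only continuous up to the boundary.

\begin{theorem}[Multi-valued Rado theorem]\label{rado}
Let $\ell\ge1/2$, and suppose that
$$\max|\zeta|<\frac\pi2\qquad\text{and}\qquad\max|\zeta|\le\pi-\frac\pi{2\ell}.$$
Then, for all $R$ and $d$, exactly one set spans $\Gamma$. It is an embedded minimal disk.
\end{theorem}

\begin{proof}
Let $M$ span $\Gamma$. Applying (M1) to vertical cylinders and horizontal slices gives
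\begin{equation}\label{inside}
M\setminus\Gamma\subset\{0<r<R,\ 0<t<d\}.
\end{equation}

\emph{Step 1: $M$ does not wind around the axis.} By (\ref{opening}) and the hypothesis on $\zeta$, no region $W_a(\pi)$ meets $\Gamma$. These regions miss $M$ for large $a$. If one of them met $M$, there would be a largest such $a$, and $M$ would touch $\partial W_a(\pi)$ from outside. By (M1), $M$ would contain this noncompact surface, which is absurd. Letting $a\to0$ and using (\ref{limit}), we get
$$|\vartheta|\le\pi/2\quad\text{on }M\setminus\{r=0\}.$$

\emph{Step 2: the disk.} Choose $b$ with $\max|\zeta|<b<\pi/2$. Let $B$ be the closed wedge $\{|\vartheta|\le b,\ r\le R,\ 0\le t\le d\}$. It is a topological ball with mean convex faces and interior angles less than $\pi$, and $\Gamma\subset\partial B$. By Meeks and Yau \cite{MY}, $\Gamma$ bounds an embedded least area disk $H\subset B$, whose interior lies in the interior of $B$. This disk separates the two helicoidal faces of $B$.

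Schwarz reflection in the axis and in the two radii extends $H$ to a minimal surface $\widehat H$ across the closed axis segment. At the endpoints of the segment, four copies of $H$ fit together, and the puncture is removable because the energy is finite. There is no branch point on the segment: at such a point the tangent cone of $H$ would contain a plane sector of angle greater than $\pi$, and no such sector fits in the tangent cone of $B$.

Thus, near the segment, $\widehat H$ is a smooth embedded surface containing the axis. Off the axis it consists of two sheets $\vartheta=h(r,t)$ and $\vartheta=h(r,t)+\pi$, with $h$ continuous up to $r=0$. For $0\le t\le d$, the first sheet is $H$.

\emph{Step 3: rotating the disk.} Remove the axis and lift $M$ and $H$ to
$$\widetilde C=\{0<r\le R,\ \vartheta\in\rr,\ 0\le t\le d\},$$
so that $|\vartheta|\le\pi/2$ on both. Let $H_c$ be the translate of $H$ by $c$ in $\vartheta$. It separates $\widetilde C$. Let $C_c$ be the closure of the side on which $\vartheta$ is unbounded below. Set
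$$c_0=\inf\{c\ge0:\ M\subset C_{c'}\text{ for all }c'\ge c\}\le\pi .$$
Then $M\subset C_{c_0}$. We claim that $c_0=0$.

Suppose $c_0>0$. The lifted boundary curves of $M$ and $H_{c_0}$ are disjoint. By (\ref{inside}), a common point of $M$ and $H_{c_0}$ would be interior to both. Then (M1) would give $H_{c_0}\subset M$, and the boundary of $H_{c_0}$ would violate (\ref{inside}). So $M\cap H_{c_0}=\emptyset$ in $\widetilde C$.

Let $r_1>0$ be a small number, fixed below. By compactness of $M\cap\{r\ge r_1\}$ and the definition of $c_0$, there is $c\in(0,c_0)$, as close to $c_0$ as we wish, such that $A=M\setminus C_c$ is nonempty and contained in $\{r<r_1\}$. On $A$ we have $h+c<\vartheta<h+c_0$. In particular, $A$ misses $\Gamma$.

Return to $\hr$. Let $f$ be the signed distance to the surface $\widehat H$ rotated by the angle $c$, with the sign for which $f>0$ on $A$. The set $A$ is relatively open in $M$. The points of $\overline A\setminus A$ lie on the axis or on the rotated disk, so $f$ vanishes there. Hence, for any $K>0$, the function
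$$F=(1+Kr^2)f$$
has a positive local maximum on $M$ at a point $p\in A$.

We estimate $\Delta^\top F$ at $p$. Since $\widehat H$ is minimal, there is a constant $K\ge1$, independent of $c$, such that $|\Delta f|\le K|f|$ and $|\nabla^2f|\le K$ near the axis segment. We use this constant in the definition of $F$. Note that $0<f\le r$ at $p$, so $\nabla F\neq0$ there if $r_1$ is small.

Let $\Pi=(\nabla F)^\perp$. The component of $\nabla f$ along $\Pi$ satisfies $|\nabla^\Pi f|\le2Krf$. Since $\nabla^2f(\nabla f,\cdot)=0$,
$$\operatorname{tr}_\Pi\nabla^2f\ge-Kf-K|\nabla^\Pi f|^2 .$$
Also $\operatorname{tr}_\Pi\nabla^2(r^2)\ge2$, because $\nabla^2(r^2)$ is at least twice the metric of $\mathbb H^2$. Therefore
$$\Delta^\top F\ge f\,\Big[2K-K(1+Kr^2)(1+4K^2r^2f)-8K^2r^2\Big].$$
This is positive once $r_1$ is small in terms of $K$, contradicting (\ref{max}).

Thus $c_0=0$, and $M$ lies on one side of $H$. Rotating in the opposite direction shows that it also lies on the other side. So $M\subset H$, and $M=H$ by (M2).
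\end{proof}

\begin{remark}
No bound on the derivatives of $\zeta$ is needed. For $\ell\ge2/3$, the hypothesis holds for every perturbation of angular size at most $\pi/4$, which is the range considered in \cite{Me}.
\end{remark}

Finally, we show that below this range of pitches the restriction to disks in \cite{Me} cannot be removed.

\begin{theorem}\label{sharp}
Let $\ell<1/2$, $d>2\pi\ell$ and $\zeta=0$. If $R$ is large enough, then $\Gamma$ is spanned by a set different from the half-helicoid, which is a smooth embedded minimal surface away from $\Gamma$.
\end{theorem}

\begin{proof}
We use the known fact that two slices less than $\pi$ apart do not minimize area (see \cite{Co}); here is a direct verification. Put $b=\pi\ell<\pi/2$. For large $\rho_0$, the rotational annulus
$$r=\rho_0+\log\cos b-\log\cos t,\qquad|t|\le b,$$
has the same boundary as the two horizontal disks of radius $\rho_0$ at heights $\pm b$. Its area is
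$$2\pi\int_{-b}^{b}\frac{\sinh r}{\cos t}\,dt<\pi e^{\rho_0}\cos b\int_{-b}^b\frac{dt}{\cos^2t}=2\pi e^{\rho_0}\sin b .$$
The two disks have total area $4\pi(\cosh\rho_0-1)$. Fix $\rho_0$ so large that the annulus has smaller area.

Choose $\theta_0>0$ with $\ell(\theta_0+2\pi)<d$. Consider the disk in $\mathbb H^2$ of radius $\rho_0$ centered at the point with polar coordinates $(R/2,\theta_0)$. For large $R$, two consecutive sheets of the half-helicoid lie over this disk. As $R\to\infty$ they converge smoothly, up to isometries, to two horizontal disks $2b$ apart. Replace them by a copy of the annulus, joined to their boundaries by vertical strips whose area tends to zero. This gives a chain modulo $2$ with boundary $\Gamma$ and with less area than the half-helicoid.

There is a compactly supported chain modulo $2$ of least area with boundary $\Gamma$ \cite{Fl}. Its support is a smooth embedded minimal surface away from $\Gamma$ \cite{Fe}. It has less area than the half-helicoid, so it is a different surface.
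\end{proof}

\end{document}
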